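\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\x}{\mathbf x}
\newcommand{\Lu}{L_{unc}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}
\title[The grove algebra and the Laurent phenomenon]{The grove algebra, electroid varieties, and Laurent phenomenon algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

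\begin{abstract}
The grove algebra $\G_n$ is the homogeneous coordinate ring of the compactified space of electrical networks with $n$ nodes. Bychkov, Guterman and Kazakov found cluster and Laurent phenomenon structures for networks in which the uncrossing coordinate is frozen, and asked for such a structure on the whole of $\G_n$. We show that this coordinate can be unfrozen for every $n$, and that $\G_n$ is the resulting upper Laurent phenomenon algebra. Cluster variables generate it once the $n$ remaining frozen variables are inverted. Without inversion they generate it for $n\le 6$ and fail to do so for $n\ge 8$. We extend the upper Laurent phenomenon structure to all open electroid varieties, and prove the conjecture of Kenyon and Wilson that each cell of response matrices is recognized by $\binom n2$ circular minors.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

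\subsection{State of the art}
The {\itshape response matrix} $M$ of a planar electrical network with $n$ boundary nodes is symmetric and has zero row sums. Response matrices are characterized by the non-negativity of their signed {\itshape circular minors}, and they fall into cells indexed by matchings \cite{CGV,CIM}. Lam \cite{L} compactified this space using the {\itshape grove coordinates} $L_\sigma$. Its Zariski closure $X_n$ is a Lagrangian Grassmannian \cite{BGKT,CGS}, stratified by the {\itshape open electroid varieties}. The homogeneous coordinate ring of $X_n$ is the {\itshape grove algebra} $\G_n$ \cite{GLX}.

The Grassmannian and its open positroid varieties carry cluster structures \cite{Sc,GL}. For networks one expects {\itshape Laurent phenomenon (LP) algebras} instead, as announced in \cite{LP}. Kenyon and Wilson \cite{KW} showed that the top cell is recognized by the $\binom n2$ {\itshape central} circular minors. Alman, Lian and Tran \cite{ALT} made these minors the initial seed of an LP algebra $\mathcal{LM}_n$, which is covered by a cluster algebra $\mathcal{CM}_n$.

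Bychkov, Guterman and Kazakov \cite{BGK} found a seed of $\mathrm{Gr}(n-1,2n)$ whose variables restrict on $X_n$ to the central minors and, $n$ times, to the uncrossing coordinate $\Lu$. Their main theorem says that for odd $n$ this seed gives $\mathcal{CM}_n$ after those $n$ variables are frozen and trivialized. They also proved that $\mathcal{LM}_n$, with $\Lu$ frozen and inverted, is $\G_n[\Lu^{-1}]$. They posed the problem of extending this to the whole of $\G_n$ \cite[Section 5.5]{BGK}, and left the lower cells open \cite[Section 6]{BGK}.

Our first result removes the freezing of $\Lu$ and holds for both parities of $n$. The only frozen variables left are $n$ grove coordinates $f_0,\dots,f_{n-1}$, the restrictions of the frozen Pl\"ucker coordinates (see Theorems \ref{thm:network} and \ref{thm:central}).

\begin{theorem}\label{thm:A}
For every $n\ge3$ there is an LP algebra $\A_n$ of rank $\binom{n-1}2$ over the polynomial ring $\C[f_0,\dots,f_{n-1}]$ with the following properties.
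\begin{enumerate}
\item Its upper algebra is the whole grove algebra $\G_n$.
\item $\A_n[f_0^{-1},\dots,f_{n-1}^{-1}]=\G_n[f_0^{-1},\dots,f_{n-1}^{-1}]$.
\item Every minimal well-connected network gives a seed, and star-triangle moves are mutations.
\item The central minors and $\Lu$ form an extended cluster, in which $\Lu$ is mutable. Freezing $\Lu$ gives $\mathcal{LM}_n$.
\end{enumerate}
\end{theorem}

In analogy with Scott's theorem one would like to have $\A_n=\G_n$. This is false in general, so (1) and (2) cannot be improved for large $n$ (see Theorem \ref{thm:generation}).

\begin{theorem}\label{thm:B}
We have $\A_n=\G_n$ for $n\le6$. For $n\ge8$ some grove coordinate does not lie in $\A_n$, and no other choice of exchange polynomials on the cluster in (4) generates $\G_n$.
\end{theorem}

The remaining results concern all cells (see Theorems \ref{thm:electroid} and \ref{thm:test}).

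\begin{theorem}\label{thm:C}
The coordinate ring of the cone over any open electroid variety is an upper LP algebra, with a seed for every minimal network of the corresponding type.
\end{theorem}

\begin{theorem}\label{thm:D}
For every $d$-dimensional cell of response matrices there are sets $S_1$ and $S_2$, of $d$ and $\binom n2-d$ signed circular minors, such that a real symmetric matrix with zero row sums lies in the cell if and only if the minors in $S_1$ are positive and those in $S_2$ vanish.
\end{theorem}

Theorem \ref{thm:D} proves the conjecture of Kenyon and Wilson \cite{KW} restated in \cite[Conjecture 6.1]{BGK}. It was known for the top cell \cite{KW} and in some further cases \cite{Jain}. Its analogue for totally non-negative matrices is due to Launois and Lenagan \cite{LL}. We do not decide the case $n=7$ of Theorem \ref{thm:B}, nor whether cluster variables generate the rings in Theorem \ref{thm:C}.

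\subsection{Motivation}
The proofs compare two systems of coordinates.
\begin{itemize}
\item The {\itshape $B$-variables} sit at the vertices and faces of a network and obey the cube recurrence \cite{GK,KW}. Their grove expansions are due to Carroll and Speyer \cite{CS}, and their description as spinors to Henriques and Speyer \cite{HS}. Kenyon and Wilson \cite{KW} related them to tripod groves, and George \cite{Geo} related them to $X_n$ by a twist map. Section \ref{sec:cube} gives the form of these ideas that we need.
\item The {\itshape circular minors} do not change when a node outside the minor is deleted. On networks this deletion is a Doob transform.
\end{itemize}
We pass from the first system to the second by mutating at all interior vertices, as in the linear LP algebras of \cite{LP2}, and then deleting a node. The same deletion proves Theorem \ref{thm:D}.

\subsection{Organization of the paper}
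Section \ref{sec:prelim} recalls networks and groves, and Section \ref{sec:cube} identifies the $B$-variables with primes of $\G_n$. Section \ref{sec:LP} collects facts on LP algebras. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:main}, and Theorems \ref{thm:C} and \ref{thm:D} in Section \ref{sec:cells}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Electrical networks}\label{sec:networks}
Put $2n$ points, called {\itshape stubs}, on the boundary of a disk and number them clockwise modulo $2n$. {\itshape Position} $i$ is the arc between the stubs $i$ and $i+1$. An {\itshape arrangement} consists of $n$ simple curves, the {\itshape strands}, which join the stubs in pairs, have no triple points, and cross each other at most once. It determines a matching $\tau$ of the stubs, whose pairs we call {\itshape chords}. A region is {\itshape interior} if it contains no position.

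Color the regions as a chessboard, with the odd positions black. The black regions are the vertices of a minimal cactus network, the crossings are its edges, and node $j$ is the region at position $2j-1$. The network is {\itshape ordinary} if the $n$ nodes are distinct. We use the following results of \cite{CGV,CIM}.
\begin{itemize}
\item Arrangements with the same matching are connected by triangle moves, which are the star-triangle moves of the network.
\item For an ordinary network, the map from positive conductances to response matrices is injective. Its image is a cell $C_\tau$ that depends only on $\tau$.
\item Let $(P;Q)$ be a {\itshape circular pair}: $|P|=|Q|$, and $P$, $Q$ lie in disjoint arcs and are ordered in opposite directions. Then the signed minor $(-1)^{|P|}\det M(P;Q)$ is either zero or positive on the whole of $C_\tau$.
\end{itemize}
The {\itshape top} matching pairs $i$ with $i+n$. It corresponds to well-connected networks.

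If the strands at the stubs $i$ and $i+1$ are distinct and disjoint, we can {\itshape add a crossing at position $i$} by exchanging their ends.

\begin{lemma}\label{lem:complete}
Every arrangement can be completed to a top arrangement by adding crossings. Suppose that some marked positions cut the stubs into arcs, that no strand has both ends in one arc, and that any two arcs are joined by as many strands as in the top matching. Then crossings at unmarked positions suffice.
\end{lemma}
\begin{proof}
Add crossings at the allowed positions as long as possible, and lift the final matching so that $i<\tau(i)<i+2n$. In the first case no chord $(i,i+1)$ remains and $\tau$ is increasing, so $\tau(i)=i+n$. In the second case $\tau$ is increasing on each arc. Such a matching is determined by the numbers of strands between the arcs, and these numbers have not changed.
\end{proof}

Cut the circle at a position, the {\itshape base}, and straighten it to a line. Draw each chord of $\tau$ as a tent with slopes $\pm1$. This gives the {\itshape tent arrangement} of $\tau$, a version of the standard networks of \cite{KW}. A chord is {\itshape maximal} if it is not nested in another, that is, if its apex lies under no other tent.

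\subsection{The grove algebra}
A {\itshape smoothing} resolves each crossing in one of the two ways. Smoothings without closed loops correspond to groves, and non-crossing matchings $\sigma$ of the stubs correspond to non-crossing partitions of the nodes. The coordinate $L_\sigma$ is the sum over the groves of type $\sigma$ of the product of the conductances. We write $\Lu$ for the partition into singletons, and $L_{ab}$, $L_{abc}$ for partitions with only one larger block. We say that $\sigma$ has a {\itshape leaf} at position $i$ if it contains the chord $(i,i+1)$.

We use the following facts from \cite{L,BGKT,CGS,GLX,KW0}; see also \cite[Sections 2, 3 and 5.5]{BGK}.
\begin{itemize}
\item The closure $X_n$ of the set of points $(L_\sigma)$ is $\mathrm{LG}(n-1,2n-2)$ in its Pl\"ucker embedding. So $\G_n$ is a factorial ring of dimension $\binom n2+1$. The $L_\sigma$ form a basis of its degree one part, and hence are distinct primes.
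\item Replacing a star with conductances $c_1,c_2,c_3$ by the equivalent triangle divides every $L_\sigma$ by $c_1+c_2+c_3$.
\item $\G_n[\Lu^{-1}]=\C[\Lu^{\pm1}][M_{ij}:i<j]$, and the degree one part of $\G_n$ is spanned by the products of $\Lu$ with the minors of $M$.
\item For a circular pair, $L_{P;Q}=(-1)^{|P|}\Lu\det M(P;Q)$ is a grove coordinate. We also call it a circular minor.
\end{itemize}
Rotation of the stubs acts on $\G_n$ by automorphisms.

For $0\le k<n$ let $\rho_k$ be the matching by parallel chords with leaves at positions $k$ and $k+n$, and put $f_k=L_{\rho_k}$. Then $f_k=L_{P;Q}$, where $P$ and $Q$ are the nodes strictly on the two sides of the diameter through these positions. Set $\G_n^\circ=\G_n[f_0^{-1},\dots,f_{n-1}^{-1}]$.

\subsection{Deleting a node}\label{sec:doob}
Let $\tau$ be the matching of an ordinary network, and let $\Gamma$ be its tent arrangement with base at node $n$. The stubs are then in the order $0,1,\dots,2n-1$. Let $(\alpha_0,\beta_0),\dots,(\alpha_r,\beta_r)$ be the maximal chords from left to right. Consecutive ones cross, since the unbounded region contains only one position. These crossings are the edges $nv_1,\dots,nv_r$ at node $n$.

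Deleting these edges isolates node $n$ and creates the tents $a_i=(\alpha_i,\beta_{i-1})$, whose apexes lie on the old upper envelope. So $\bar\Gamma=\Gamma\setminus n$ is the tent arrangement of a matching $\bar\tau$ of $1,\dots,2n-2$, and the $a_i$ are maximal chords of $\bar\tau$. If $\tau$ is the top matching, so is $\bar\tau$.

Let $\bar M$ be the symmetric matrix of size $n-1$ with zero row sums and with the same off-diagonal entries as $M$. Given conductances on $\bar\Gamma$, let $g_v(j)$ be the value at $v$ of the harmonic function that equals $1$ at node $j$ and $0$ at the other nodes.

\begin{lemma}\label{lem:doob}
There is a bijection $c\mapsto(\bar c,s)$ from positive conductances on $\Gamma$ to pairs of positive conductances on $\bar\Gamma$ and vectors $s\in\R_{>0}^r$, such that $\bar M$ is the response matrix of $\bar c$ and
\[
-M_{nj}=\sum_i s_i\,g_{v_i}(j)\qquad(j<n).
\]
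It has the form $\bar c_{vw}=h_vh_wc_{vw}$, with $h=1$ at the nodes, and the interior blocks of the Laplacians satisfy $\bar\Delta=h\Delta h$. The same holds if only some of the edges $nv_i$ are kept.
\end{lemma}
\begin{proof}
Let $h$ be the $c$-harmonic function equal to $0$ at node $n$ and $1$ at the other nodes. It is positive on $\bar\Gamma$. At an interior vertex,
$\sum_{w\ne n}\bar c_{vw}=h_v\sum_w c_{vw}h_w=h_v^2\Delta_{vv}$.
Now reset $h_n=1$. Apart from the diagonal entries at the nodes, $h\Delta h$ is the Laplacian of $\bar c$ bordered by a row and a column with entries $-s_i=-h_{v_i}c_{nv_i}$. Neither those diagonal entries nor the rescaling by $h$ affects the off-diagonal entries of the Schur complement on the nodes. This gives both formulas.

Conversely, given $(\bar c,s)$, form the bordered matrix $\Delta'$. Let $h'$ equal $1$ at all nodes and satisfy $\Delta'h'=0$ at the interior vertices. Then $h'\ge1$, and the off-diagonal entries of $-h'\Delta'h'$ are the required conductances.
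\end{proof}

\section{Groves, Pfaffians, and the cube recurrence}\label{sec:cube}

\subsection{Variables on regions}
Attach a variable $B_R$ to each region $R$ of an arrangement $G$, and let $\beta(R)$ be the number of positions in $R$. Define
\[
Z^G_\sigma=\prod_R B_R^{\beta(R)-2}\ \sum_{s}\ \prod_{\text{crossings}}B_{R_1}B_{R_2}.
\]
The sum is over the loop-free smoothings $s$ of type $\sigma$, and $R_1,R_2$ are the two regions that $s$ joins at the crossing. For a crossing $e$ with black regions $v,w$ and white regions $g,g'$, put $c_e=B_vB_w/(B_gB_{g'})$. Then
\begin{equation}\label{eq:kappa}
Z^G_\sigma=\kappa_G\,L_\sigma(c),\qquad \kappa_G=\prod_RB_R^{\beta(R)-2}\prod_eB_gB_{g'}.
\end{equation}

Suppose that $G$ is obtained from $G'$ by adding a crossing at position $i$. Let $R'$ and $R$ be the old and new regions at position $i$, and $E,W$ the regions at positions $i\pm1$. The two smoothings of the new crossing give
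\begin{equation}\label{eq:add}
Z^G=(1+te_i)Z^{G'},\qquad t=\frac{B_EB_W}{B_RB_{R'}}.
\end{equation}
Here $e_i$ is the Temperley--Lieb operator that joins the stubs $i,i+1$, inserts a new chord $(i,i+1)$, and kills closed loops. In particular, $Z_\sigma$ does not change unless $\sigma$ has a leaf at $i$.

For an interior region $R$ of either color, put
\[
\Sigma_R=\sum_{\text{corners of }R}\frac{B_RB_w}{B_gB_{g'}},
\]
where $w$ is the region opposite to $R$ at the corner and $g,g'$ are the other two. This is the total conductance at a vertex, or the total resistance around a face.

\subsection{Pfaffians}
In a top arrangement let strand $a\in[n]$ join the stubs $a$ and $a+n$. Label a region by the set $I$ of strands that separate it from position $0$. The positions $k$ and $n+k$, for $0\le k<n$, get the {\itshape boundary labels} $[1,k]$ and $[k+1,n]$. Every $I\subset[n]$ occurs in some top arrangement, as one sees by translating straight lines. The tent arrangements with bases $0$ and $n$ have as labels the intervals and their complements, respectively. They have no interior label in common.

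Let $(\omega_{ab})_{0\le a,b\le n}$ be a generic skew-symmetric matrix. Put
\[
B_I=(-1)^{\binom{|I|}3}\Pf(I)\ \text{ for even }|I|,\qquad
B_I=(-1)^{\binom{|I|}3}\Pf(\{0\}\cup I)\ \text{ for odd }|I|.
\]
The four-term Pfaffian identities \cite{Kn} for the indices $0<a<b<c$, with $a,b,c\notin I$, become the cube recurrence
\begin{equation}\label{eq:cube}
B_{Ib}B_{Iac}=B_{Ia}B_{Ibc}+B_{Ic}B_{Iab}+B_IB_{Iabc}.
\end{equation}
This relates the old and new variables in a triangle move. By \cite{HS}, a solution of \eqref{eq:cube} is given by Laurent polynomials in the variables of any one top arrangement.

Let $\mathcal P$ be the polynomial ring $\C[\omega_{ab}]$ with the boundary variables inverted. The other $B_I$ are distinct primes of $\mathcal P$. The $\omega_{ab}$ are among the $B_I$, and a top arrangement has $\binom{n+1}2$ regions besides $\emptyset$. Hence their variables are algebraically independent, and $\mathcal P$ lies in their Laurent ring.

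Consider a move at a black triangle $o$. Let $w_1,w_2,w_3$ be the regions across its corners, $g_i$ the region across the side opposite to $w_i$, and $o'$ the new triangle. Write $c_i$ for the conductance of $ow_i$. By \eqref{eq:cube},
\begin{equation}\label{eq:star}
\Sigma_o=\frac{B_o^2B_{o'}}{B_{g_1}B_{g_2}B_{g_3}},\qquad
\frac{c_1c_2}{\Sigma_o}=\frac{B_{w_1}B_{w_2}}{B_{g_3}B_{o'}},\qquad
\frac{c_1^2}{\Sigma_o}=\frac{B_{w_1}^2B_{g_1}}{B_{g_2}B_{g_3}B_{o'}}.
\end{equation}
So the conductances undergo the star-triangle transformation, and $\kappa_G$ is multiplied by $\Sigma_o$. Thus $Z_\sigma=Z^G_\sigma$ does not depend on the top arrangement $G$. It is Laurent in both tent arrangements, so $Z_\sigma\in\mathcal P$.

\begin{lemma}\label{lem:tripod}
We have $Z_{\rho_k}=(B_{[1,k]}B_{[k+1,n]})^{-1}$. If an interior label $I$ is an interval or the complement of one, then $Z_\sigma$ is $B_I$ times a monomial in the boundary variables, for some $\sigma$.
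\end{lemma}
\begin{proof}
Let $\sigma$ have two or three leaves, and mark their positions. For the crossingless arrangement $\sigma$ we have $Z_\sigma=\prod B_R^{\beta(R)-2}$. By Lemma \ref{lem:complete} and \eqref{eq:add}, the same formula holds in a top arrangement. Two leaves give the first claim.

For $I=[a,b]$ with $1<a\le b<n$, mark the positions labeled $\emptyset$, $[1,b]$ and $[a,n]$. The three arcs have fewer than $n$ stubs each, so there is a $\sigma$ with exactly these leaves. It has one region with $\beta=3$. Each strand separates one marked position from the other two and from this region, so the label of the region is $[a,b]$. Hence $Z_\sigma=B_{[a,b]}/(B_\emptyset B_{[1,b]}B_{[a,n]})$. For complements, make a half-turn.
\end{proof}

\begin{proposition}\label{prop:iso}
The assignment $L_\sigma\mapsto Z_\sigma$, $b_k\mapsto B_{[1,k]}$ is an isomorphism $\G_n^\circ[b_1^{\pm1},\dots,b_{n-1}^{\pm1}]\to\mathcal P$.
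\end{proposition}
\begin{proof}
It is a homomorphism by \eqref{eq:kappa} and Lemma \ref{lem:tripod}. Its image contains the boundary variables, their inverses, and the variables of both tent arrangements. Both rings are domains of dimension $\binom{n+1}2$, so the map is injective. Every element of $\mathcal P$ is Laurent in both tent arrangements. Their interior variables are, up to units, two disjoint sets of grove coordinates. These are distinct primes of the source, which is factorial, so the element lies in the source.
\end{proof}

Grade $\mathcal P$ by $\mathbb Z^n$, with $\deg B_I=\mathbf 1_I$. Conductances have degree $0$, so every $Z_\sigma$ has degree $-\mathbf 1_{[n]}$. This vector and the degrees of the $b_k$ form a basis of $\mathbb Z^n$. Hence, for an interior label $I$,
\[
B_I=x_I\cdot(\text{a Laurent monomial in the } b_k \text{ and } f_k),
\]
where the $x_I$ are distinct homogeneous primes of $\G_n$, different from the $f_k$. From now on we put $b_k=1$. Then $B_I\in\G_n^\circ$, $B_{[k+1,n]}=f_k^{-1}$ and $L_\sigma=Z_\sigma$.

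For a top arrangement $G$, let $\x_G$ be the set of $x_I$ over its interior regions. Let $\Lambda(G)$ be the group generated by $\C^\times$, $\x_G$ and the $f_k$. The Laurent ring $\C[\Lambda(G)]$ is a localization of $\G_n^\circ$. The ratio $B_{I\cup a}/B_I$ across strand $a$ changes by a conductance or its inverse at each crossing, and at stub $a$ it equals $1$ or $f_0^{-1}$. Therefore
\begin{equation}\label{eq:lattice}
\Lambda(G)\ \text{ is generated by }\C^\times,\ f_0\text{ and the conductances of }G.
\end{equation}

\section{Laurent phenomenon algebras}\label{sec:LP}

\subsection{Background}
We follow \cite{LP}. Let $S$ be a polynomial or Laurent polynomial ring over $\C$, whose variables are called {\itshape frozen}. A {\itshape seed} is a {\itshape cluster} $\x=(x_1,\dots,x_r)$ of independent variables with irreducible {\itshape exchange polynomials} $F_i\in S[\x]$, where $F_i$ does not involve $x_i$. We assume that no $F_i$ is a monomial; mutation preserves this. The {\itshape extended cluster} includes the frozen variables.

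Mutation at $i$ replaces $x_i$ by $x_i'=\hat F_i/x_i$, where $\hat F_i$ is $F_i$ divided by a certain monomial in the other $x_j$. It keeps $F_j$ if $F_j$ does not involve $x_i$. Otherwise the new $F_j$ is, up to a monomial, the factor of
\begin{equation}\label{eq:mut}
F_j\big|_{x_i\leftarrow Z/x_i'},\qquad Z=\hat F_i|_{x_j=0},
\end{equation}
that remains after the common factors with $Z$ are removed.

The {\itshape LP algebra} is generated over $S$ by all cluster variables. The {\itshape upper algebra} $U$ is the intersection of the rings $S[\x^{\pm1}]$ over all seeds. It contains the LP algebra \cite[Theorem 5.1]{LP}. We use the following theorem of Fei, which extends a result of Du and Li \cite{DL}.

\begin{theorem}[{\cite[Theorem 1.3]{Fei}}]\label{thm:fei}
For every seed, $U$ is the intersection of the Laurent rings of this seed and of its $r$ neighbors.
\end{theorem}

If the $h_k$ are Laurent polynomials in the variables other than $x_i$, put
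\begin{equation}\label{eq:val}
\nu_i\Big(\sum_kh_kx_i^k\Big)=\min_k\,(k+\ord_{F_i}h_k).
\end{equation}
This is the $F_i$-adic valuation of the Laurent ring of the $i$-th neighbor.

\begin{lemma}\label{lem:val}
For every seed, $U=\{h\in S[\x^{\pm1}]:\nu_i(h)\ge0\text{ for all }i\}$. The $x_i$ are distinct primes of $U$, and $\nu_i=\ord_{x_i}$. A Laurent polynomial in the other variables has positive order along $x_i$ if and only if $F_i$ divides it. In particular, a seed is determined by its cluster.
\end{lemma}
\begin{proof}
An element of $S[\x^{\pm1}]$ lies in the $i$-th neighboring ring exactly when $F_i^{-k}$ divides $h_k$ for all $k<0$. With Theorem \ref{thm:fei}, this gives the first claim. Since $\nu_i(x_j)=\delta_{ij}$, the ideal $x_iU$ is $\{h\in U:\nu_i(h)>0\}$. The rest follows.
\end{proof}

\subsection{Recognizing mutations}
Assume that $U$ is factorial, and let $U^\circ$ be $U$ with the frozen variables inverted. A {\itshape chart} is a group $\Lambda$, generated by $\C^\times$ and algebraically independent rational functions, whose span $\C[\Lambda]$ is a localization of $U^\circ$. An extended cluster generates a {\itshape cluster chart}, and its variables are the only primes of $U$ in that chart.

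\begin{lemma}\label{lem:recognize}
\begin{enumerate}
\item Let $x$ be a variable of a cluster. Let $x'$ be a prime of $U$, or of its localization at some of the other variables of the extended cluster. If $xx'$ is a Laurent polynomial in the other variables, then $x'$ is the mutation of $x$, up to a unit.
\item Let $\Lambda=\Lambda_0\times\langle z\rangle$ be a cluster chart, and let $\Lambda'=\Lambda_0\times\langle F/z\rangle$ be a chart, where $F\in\C[\Lambda_0]$. Then $\Lambda'$ is $\Lambda$ or is obtained from it by one mutation.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lemma \ref{lem:val}, the exchange polynomial of $x$ divides $xx'$. So $x'$ is the mutated variable times a Laurent polynomial in the other variables. The mutated variable is a prime different from those variables, so it divides $x'$.

(2) If $F$ is a monomial, then $\Lambda'=\Lambda$. Otherwise let $\varphi$ be an irreducible factor of $F$ in $\C[\Lambda_0]$, of multiplicity $e$. The $\varphi$-adic valuation of $\C[\Lambda']$ is $\ord_x$ for a prime $x$ of $U^\circ$. It vanishes on $\Lambda_0$ and equals $e$ on $z$. So $x$ is a cluster variable of $\Lambda$, $e=1$, $x\in z\Lambda_0$, and the other variables generate $\Lambda_0$ with $\C^\times$. This determines $x$, and $\varphi$ is its exchange polynomial by Lemma \ref{lem:val}. Hence $F$ is that polynomial times a monomial.
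\end{proof}

\subsection{Positivity}
\begin{lemma}\label{lem:positive}
Suppose that the exchange polynomials of one seed have positive coefficients. Then the cluster variables can be scaled so that the transition map between any two extended clusters is a bijection of positive orthants.
\end{lemma}
\begin{proof}
All seeds can be chosen real. Call a Laurent polynomial {\itshape strongly positive} if it and all its initial forms, for all real weights, are positive on the orthant. Initial forms are multiplicative, so a real factor of such a polynomial is strongly positive up to sign.

Suppose that the exchange polynomials of a seed are strongly positive. Then $x_i\mapsto\hat F_i/x_i$ gives a bijection of orthants. In \eqref{eq:mut}, $Z$ is an initial form of $\hat F_i$, so it is strongly positive. Any initial form of \eqref{eq:mut} is obtained by substituting an initial form of $Z$ into an initial form of $F_j$; there is no cancellation, because the result is positive. So the new exchange polynomials are strongly positive, and induction applies.
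\end{proof}

\section{Main results}\label{sec:main}

\subsection{Networks as seeds}
Let $G$ be a top arrangement and $I$ an interior region. Write $\Sigma_I$ as a Laurent monomial times a polynomial $F_I$ in $\x_G$ and the $f_k$ that is divisible by no variable. It has positive coefficients and does not involve $x_I$. Before the $b_k$ are set to $1$, the sum $\Sigma_I/B_I$ is linear in at least two distinct variables $B_w$, with monomial coefficients. So it is irreducible. It is also homogeneous for the $\mathbb Z^n$-grading, so $F_I$ is irreducible.

Thus $(x_I,F_I)$ is a seed over $\C[f_0,\dots,f_{n-1}]$, of rank $\binom{n-1}2$. We denote its LP algebra by $\A_n$.

\begin{theorem}\label{thm:network}
The upper algebra of this seed is $\G_n$. Triangle moves are mutations, so $\A_n$ does not depend on $G$, and rotations of the stubs permute its clusters. Moreover, $\A_n[f_0^{-1},\dots,f_{n-1}^{-1}]=\G_n^\circ$.
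\end{theorem}
\begin{proof}
The ring $\G_n$ consists of the elements of $\C[\Lambda(G)]$ of non-negative order along all $x_I\in\x_G$ and all $f_k$. We compute these orders.

\textbf{Step 1.} {\itshape $\ord_{x_I}$ is the valuation \eqref{eq:val}.}
Put $z_G=\Sigma_I/B_I^2$. This is $F_I/x_I$ times a monomial in the other variables. Call $G$ {\itshape good} if $z_G$ is regular along $x_I=0$ and the residue field there is generated by $z_G$ and the variables other than $x_I$.

If $I$ is a triangle, then $G$ is good, by the first formula in \eqref{eq:star} and the chart after the move. Now make a move at another region. By \eqref{eq:cube}, the subfield of the residue field generated by the other variables does not change. By the last formula in \eqref{eq:star}, applied to the move or its inverse and in the appropriate color, $z_G$ changes by an element of this subfield. So goodness is preserved. One of the two tent arrangements omits $I$, and on the way from $G$ to it the region $I$ becomes a triangle. Hence every $G$ is good.

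The residue field has transcendence degree $\binom n2$, and the $\binom n2$ other variables satisfy $F_I=0$ in it. So they generate the function field of this hypersurface, and $F_I/x_I$ is transcendental over that field. Write $h_k=F_I^{m_k}h'_k$ with $h_k'$ prime to $F_I$. Then $h_kx_I^k=x_I^{k+m_k}h'_k(F_I/x_I)^{m_k}$. Terms with the same $k+m_k$ have different $m_k$, so they cannot cancel. This proves the claim.

\textbf{Step 2.} {\itshape $\ord_{f_k}$ is the order in $f_k$ of the Laurent expansion.}
Equivalently, the other variables are algebraically independent on $f_k=0$. This property is preserved by a triangle move: the product of the old and new variables has order $0$ along $f_k$, so its residue is a nonzero Laurent polynomial in the remaining variables.

It therefore suffices to treat an arrangement $G$ obtained from some $G'$ by adding a crossing at position $n+k$. In \eqref{eq:add} we then have $B_R=f_k^{-1}$. Let $\nu$ be the order in $f_k$ with respect to the coordinates $B_I,f_j$. Then $\nu(t)=1$, and $Z^{G'}$ does not involve $f_k$. So $\nu\ge0$ on $\G_n$, and the center of $\nu$ is the closure of the image of $Z^{G'}$. The map $(Z^{G'},t)\mapsto Z^G$ is dominant, so this center has codimension at most one. Hence it is the divisor $f_k=0$, and $\nu=\ord_{f_k}$. In particular $x_I/B_I$ does not involve $f_k$, and the claim follows.

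\textbf{Step 3.}
By Lemma \ref{lem:val}, the upper algebra is $\G_n$. Triangle moves are mutations by \eqref{eq:cube} and Lemma \ref{lem:recognize}(1). Rotations permute the charts $\Lambda(G)$ by \eqref{eq:lattice}. Finally, by Proposition \ref{prop:iso} the ring $\G_n^\circ$ is generated by the $f_k^{\pm1}$ and the $B_I$, and each $x_I$ is a cluster variable.
\end{proof}

\subsection{Central circular minors as a cluster}
A circular pair is {\itshape contiguous} if $P$ and $Q$ are intervals. Its {\itshape gaps} are the numbers of nodes between them on the two sides. For odd $n$, the {\itshape central} pairs are the contiguous pairs whose gaps differ by one. For even $n$, the contiguous pairs whose gaps differ by two come in couples exchanged by the half-turn. The central pairs are those with equal gaps, together with one pair from each couple. The papers \cite{KW} and \cite{ALT} choose differently; we allow any choice.

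\begin{theorem}\label{thm:central}
The central minors and $\Lu$ form an extended cluster of $\A_n$, and every circular minor is a cluster variable or a frozen variable.

Let $n=2m+1$ and $y_j=L_{jm,(j+1)m}$, with indices modulo $n$. Then the exchange polynomial of $\Lu$ in this cluster is
\begin{equation}\label{eq:F0}
\sum_{j=1}^{n}y_jy_{j+2}\cdots y_{j+2m},
\end{equation}
and the other exchange polynomials are those of $\mathcal{LM}_n$.
\end{theorem}

For even $n$ the cluster likewise determines the seed, by Lemma \ref{lem:val}. We take $\mathcal{LM}_n$ to be the result of freezing $\Lu$ in it, since no other exchange polynomials on the central minors give regular mutations.

The proof has three stages: we eliminate the interior vertices, delete a node, and move that node back.

\subsubsection{Eliminating the interior vertices}
Let $G$ be a top arrangement with Laplacian $\Delta$. Order its interior black regions as $v_1,\dots,v_r$. Put $\tilde\Delta=B^{-1}\Delta B^{-1}$, where $B$ is the diagonal matrix of black variables. Its nonzero off-diagonal entries are $-1/(B_gB_{g'})$, and $\tilde\Delta$ kills the vector $(B_v)$. By Step 1 above, the diagonal entries $d_v=\Sigma_v/B_v^2$ at interior vertices are regular once the white variables are inverted.

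Let $D_k$ be the principal minor of $\tilde\Delta$ on $v_1,\dots,v_k$. Let $\Lambda_k$ be generated by $\C^\times$, the $f_j$, the white variables, $D_1,\dots,D_k$ and $B_{v_{k+1}},\dots,B_{v_r}$. Put $\Lambda(G,\prec)=\Lambda_r$, where $\prec$ denotes the order.

\begin{lemma}\label{lem:elim}
The groups $\Lambda(G,\prec)$ are cluster charts containing $\Lu$. Any two of them are connected by mutations at variables other than $\Lu$.
\end{lemma}
\begin{proof}
By \eqref{eq:kappa} and the matrix-tree theorem, $\Lu$ is $D_r$ times a monomial in the white and boundary variables. More generally, the product of $\Lu$ and a minor of $M$ is such a monomial times a minor of $\tilde\Delta$. So $\G_n^\circ$ lies in the ring generated by the $B_{v_j}$, the $d_{v_j}$, and the white and boundary variables with their inverses.

These generators lie in $\C[\Lambda_k]$. For $j\le k$, we find $d_{v_j}$ recursively from $D_j=d_{v_j}D_{j-1}+\cdots$, and $B_{v_j}$ by Cramer's rule from $\tilde\Delta B=0$. For $j>k$, the same equation gives $d_{v_j}$. Hence $\Lambda_k$ is a chart. By Cramer's rule, $B_{v_k}D_k$ is a Laurent polynomial in the generators common to $\Lambda_{k-1}$ and $\Lambda_k$. Since $\Lambda_0=\Lambda(G)$, Lemma \ref{lem:recognize}(2) shows that all $\Lambda_k$ are cluster charts.

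Exchanging $v_k$ and $v_{k+1}$ replaces $D_k$ by $D_k'$. By the Desnanot--Jacobi identity, $D_kD_k'=D_{k-1}D_{k+1}+u^2$, where the minor $u$ involves only $d_{v_1},\dots,d_{v_{k-1}}$ and white variables. So the two charts are equal or differ by one mutation, and both contain $\Lu$.

Finally, let $v_1$ be a triangle and let $G'$ be the result of the move. By \eqref{eq:star}, $D_1$ is the new white variable up to a white monomial, and the Schur complement of $\tilde\Delta$ at $v_1$ is the matrix $\tilde\Delta$ of $G'$. Hence $\Lambda(G,\prec)=\Lambda(G',\prec)$. Every triangle move has this form or is inverse to one of this form.
\end{proof}

Let $\K_n$ be the set of extended clusters that can be reached from these without mutating $\Lu$.

The chart $\Lambda(G,\prec)$ has a description without $B$-variables. Let $\pi_{v_k}=B_{v_k}^2D_k/D_{k-1}$ be the pivots of $\Delta$. Call $\prod\pi_v^{m_v}\prod c_e^{m_e}$ {\itshape balanced} if $2m_v+\sum_{e\ni v}m_e=0$ for each interior vertex $v$. This says that the $B_v$ cancel. So by \eqref{eq:lattice}, $\Lambda(G,\prec)$ is generated by $\C^\times$, $\Lu$ and the balanced monomials. In particular, $\K_n$ is invariant under rotations of the nodes.

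\subsubsection{Deleting a node}
For $n\ge4$, let $\iota:\G_{n-1}[\Lu^{-1}]\to\G_n[\Lu^{-1}]$ fix $\Lu$ and the entries $M_{ij}$ with $i<j<n$. It sends primes to primes. We now consider variables up to scalars and powers of $\Lu$. Exactly $n-1$ of the $f_k$ involve node $n$. The remaining one is the image of a frozen variable of $\A_{n-1}$.

\begin{lemma}\label{lem:iota}
If $\bar\x\in\K_{n-1}$, then $\iota(\bar\x)\cup\{f_0,\dots,f_{n-1}\}\in\K_n$.
\end{lemma}
\begin{proof}
Take $\Gamma$ and $\bar\Gamma$ from Section \ref{sec:doob} for the top matching, with the same order of interior vertices. By Lemma \ref{lem:doob}, $\iota$ sends the conductances of $\bar\Gamma$ to $h_vh_wc_{vw}$ and its pivots to $h_v^2\pi_v$. The factors $h$ cancel in a balanced monomial. Hence $\iota(\Lambda(\bar\Gamma,\prec))\subset\Lambda(\Gamma,\prec)$.

So the $\binom{n-1}2+1$ variables of the first chart map to distinct variables of the second. With the $n-1$ frozen variables that involve node $n$, they account for all $\binom n2+1$ variables. This proves the lemma for one $\bar\x$. By Lemma \ref{lem:recognize}(1), applied in $\G_n[\Lu^{-1}]$, the map $\iota$ takes a mutation at a variable other than $\Lu$ to a mutation.
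\end{proof}

\subsubsection{Moving the node back}
We use the rotating projections of a point configuration, as in \cite{GP}. Let $z=(z_1,\dots,z_n)$ be points in the plane, with no three collinear and no two connecting lines parallel. For a generic direction, order the points by height. For $0\le k\le n/2$, let $P_k$ be the $k$ highest and $Q_k$ the $k$ lowest points. Let $\D(z)$ be the set of functions $\Lu\det M(P_k;Q_k)$, up to sign, over all $k$ and all directions.

During a half-turn of the direction, each two points are swapped once. A swap of the places $j$ and $j+1$ changes only the pair with $k=\min(j,n-j)$. Each ordered pair $(P_k;Q_k)$ occurs for a convex set of directions. Hence $|\D(z)|=\binom n2+1$.

When $z$ moves generically, $\D(z)$ can change at two kinds of events.
\begin{enumerate}
\item[(i)] Two connecting lines become parallel, and two swaps change their order. Nothing happens unless they occur at the places $k,k+1$ and $n-k,n-k+1$. In that case, with $P=P_{k-1}$ and $Q=Q_{k-1}$, a pair $(Pa;Qd)$ is replaced by $(Pb;Qc)$. The pairs $(Pa;Qc)$, $(Pb;Qd)$, $(P;Q)$ and $(Pab;Qcd)$ are present before and after.
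\item[(ii)] Three points $a,b,c$ become collinear, at the places $j,j+1,j+2$. We only need the case $2j+3\le n$. Then, with $P=P_{j-1}$, the pairs $(Pb;Q_j)$ and $(Pac;Q_{j+1})$ replace one another. The pairs $(Pa;Q_j)$, $(Pc;Q_j)$, $(Pab;Q_{j+1})$ and $(Pbc;Q_{j+1})$ are present before and after.
\end{enumerate}
In both cases the product of the exchanged minors is a binomial in the four others, by the Desnanot--Jacobi identity or the three-term Pl\"ucker relation. A minor with disjoint rows and columns is irreducible in the entries of $M$. So by Lemma \ref{lem:recognize}(1), these events preserve the property $\D(z)\in\K_n$, provided that $\D(z)$ contains all $f_k$ before and after.

\begin{lemma}\label{lem:convex}
If $z$ is in convex position and is numbered clockwise, then $\D(z)\in\K_n$.
\end{lemma}
\begin{proof}
For such $z$, every $f_k$ lies in $\D(z)$, since a line through the omitted vertices separates its two arcs. Convex configurations form a connected set in which only events (i) occur. So it suffices to treat one $z$. We use induction on $n$. For $n=3$ the set $\D(z)$ is $\{\Lu,f_0,f_1,f_2\}$, as required.

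Let $\bar z=(z_1,\dots,z_{n-1})$ be a very small generic perturbation of the first $n-1$ vertices of a regular $n$-gon. Move $z_n$ along the radius of the last vertex, from a small distance $\varepsilon$ from the center to that vertex. The perturbation is much smaller than $\varepsilon$. The diameters defining the $f_k$ show that all $f_k$ lie in $\D(z)$ throughout.

A collinearity occurs when $z_n$ crosses a chord that is not a diameter and has vertex $n$ on its shorter arc. If that arc has $j$ inner vertices, then $j<n-2-j$, and the three points occupy the places $j,j+1,j+2$ counted from that side. So this is an event (ii). By Lemma \ref{lem:iota}, it remains to show that at the start
\[
\D(z)=\iota(\D(\bar z))\cup\{f_0,\dots,f_{n-1}\}.
\]
Both sides have $\binom n2+1$ elements, so we only need each pair of $\bar z$ to be a pair of $z$.

In every direction, at least $\lfloor(n-3)/2\rfloor$ points of $\bar z$ lie above the center by a margin independent of $\varepsilon$, and as many lie below it. This settles $k\le(n-3)/2$. For $k=\lfloor(n-1)/2\rfloor$ we have $[n-1]=P\sqcup A\sqcup Q$ with $|A|\le1$. After possibly exchanging $P$ and $Q$, the set $P\cup A$ consists of $\lfloor n/2\rfloor$ consecutive vertices of the $n$-gon. A line through the center cuts them off, and we may choose it so that the vertex in $A$ is the lowest of them. Then $P$ is on top and $Q$ is at the bottom, also for $z$.
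\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:central}]
Take $z$ close to the regular $n$-gon. For the regular polygon, $P_k$ is the set of $k$ vertices nearest to the given direction. For odd $n$ this gives exactly the central pairs. For even $n$ it gives the pairs with equal gaps, and the perturbation adds one pair from each couple. The Desnanot--Jacobi identity exchanges the two members of a couple using only pairs with equal gaps, so every choice is a cluster.

A circular minor $L_{P;Q}$ is frozen for the set of nodes $P\cup Q$, enlarged by one node if $|P|=1$. Adding the other nodes one at a time by Lemma \ref{lem:iota} shows that it belongs to a member of $\K_n$.

Let $n$ be odd. The exchange polynomials of $\mathcal{LM}_n$ are the irreducible Desnanot--Jacobi binomials \cite[Section 4.6]{BGK}. Each is divisible in $\G_n$ by the corresponding variable, so by Lemma \ref{lem:val} they are ours. The $2\times2$ minors of $\Lu M$ are divisible by $\Lu$. So on $\Lu=0$ we have $-\Lu M=(u_iu_j)$ with $\sum u_i=0$, over an extension of the residue field. The substitution $y_j=u_{jm}u_{(j+1)m}$ turns \eqref{eq:F0} into $\prod u_i\cdot\sum u_i$. Hence \eqref{eq:F0} vanishes on $\Lu=0$. It is irreducible, since $\sum u_i$ is irreducible and no $y_j$ divides all its terms. Lemma \ref{lem:val} finishes the proof.
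\end{proof}

\subsection{Generation without inverting the frozen variables}

\begin{lemma}\label{lem:ineq}
For $n\ge8$ there are a non-frozen $L_\sigma$ and indices $j,k$ such that $L_\sigma^2\ge4f_jf_k$ on all well-connected networks. For $n=8$, the partition is $12|34|56|78$ up to rotation.
\end{lemma}
\begin{proof}
Let $n=q+4$, and take the grid of $4$ horizontal and $q$ vertical strands. Name the stubs on its west and east sides $\mathsf w_i,\mathsf e_i$, from top to bottom. Name those on its north and south sides $\mathsf n_i,\mathsf s_i$, from left to right. A crossing is smoothed in {\itshape type I} if its north end is connected to its east end, and in {\itshape type II} otherwise.

Let $s_1$ have type I in the first and last rows and columns, and type II at the other $2(q-2)$ crossings. Following the curves, we find the chords
\[
\mathsf w_1\mathsf n_1,\quad \mathsf w_2\mathsf n_2,\quad \mathsf w_3\mathsf s_2,\quad \mathsf w_4\mathsf s_1,
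\]
made of $5,7,3,1$ arcs. We also find their images under the half-turn, and the chords $\mathsf n_i\mathsf s_i$ for $3\le i\le q-2$, made of $8$ arcs each. This uses all $8q$ arcs, so there are no loops. The resulting matching $\sigma$ is symmetric under the left-right reflection. That reflection turns $s_1$ into the smoothing $s_2$ that is opposite at every crossing, so $s_2$ also has type $\sigma$.

The two constant smoothings give matchings $\rho_j$ and $\rho_k$. All leaves of $\sigma,\rho_j,\rho_k$ are at the four corners. By Lemma \ref{lem:complete} and \eqref{eq:add}, their coordinates on a top arrangement can be computed on the grid. By Lemma \ref{lem:tripod}, $f_j$ and $f_k$ are monomials, so they are the weights of the constant smoothings. The weights $m_1,m_2$ of $s_1,s_2$ therefore satisfy $m_1m_2=f_jf_k$. Hence $L_\sigma\ge m_1+m_2\ge2\sqrt{f_jf_k}$.
\end{proof}

\begin{theorem}\label{thm:generation}
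For $n\le6$, every grove coordinate is a cluster variable or a frozen variable, so $\A_n=\G_n$. For $n\ge8$, the coordinate $L_\sigma$ of Lemma \ref{lem:ineq} does not lie in $\A_n$.
\end{theorem}
\begin{proof}
The rank of a partition is $n$ minus its number of blocks. The ranks of a non-crossing partition and its dual add up to $n-1$, and rotation by one stub interchanges the two ranks. So for $n\le6$ we may assume that the rank is at most $2$. The coordinate is then $\Lu$, a circular minor, or some $L_{abc}$. The first two cases are covered by Theorem \ref{thm:central}. For the last, the grove formula of \cite[Theorem 1.2]{KW0} gives
\[
\Lu L_{abc}=\sum_{\text{cyclic in }a,b,c}L_{bc}\Big(L_{ab}+\sum_{i\text{ between }b\text{ and }c}L_{ai}\Big),
\]
where $i$ runs over the open arc not containing $a$. Take a convex $z$ whose points lie very close to the sides of a triangle with vertices $z_a,z_b,z_c$. Then all variables on the right lie in $\D(z)$. By Lemmas \ref{lem:convex} and \ref{lem:recognize}(1), $L_{abc}$ is the mutation of $\Lu$.

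Now let $n\ge8$. The rule \eqref{eq:mut} preserves homogeneity, so the degree one part of $\A_n$ is spanned by the $f_k$ and the cluster variables of degree one. Let $x=\sum a_\eta L_\eta$ be such a cluster variable. By Lemma \ref{lem:positive}, the positive orthant of any extended cluster containing $x$ is the cone over the well-connected networks. Each coordinate point lies in the closure of this cone: complete the crossingless arrangement $\eta$ and let the parameters $t$ in \eqref{eq:add} tend to $0$. Hence all $a_\eta\ge0$.

If $a_\sigma>0$, then $x\ge2a_\sigma\sqrt{f_jf_k}$ on the orthant. This is impossible, since $x,f_j,f_k$ are independent coordinates on it. So $L_\sigma$ occurs in no element of $\A_n$ of degree one.
\end{proof}

\begin{remark}
Suppose that another seed on the extended cluster of Theorem \ref{thm:central} generates a subalgebra of $\G_n$. Then each of its exchange polynomials has positive order along the corresponding variable. By Lemma \ref{lem:val}, the seed is ours. This completes the proof of Theorem \ref{thm:B}.
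\end{remark}

\section{Cells of lower dimensions}\label{sec:cells}

\subsection{Open electroid varieties}
We recall the description of $X_n$ from \cite{L,BGKT,CGS}. Its points are the Lagrangian subspaces of a symplectic space $V\subset\C^{2n}$ of dimension $2n-2$. There are vectors $\xi_i\in V$, indexed by the positions and supported on the coordinates $i\pm1$. Any $2n-2$ consecutive ones form a basis, and $\xi_i$ pairs non-trivially only with $\xi_{i\pm1}$. The operator $u_i(t)=1+te_i$ on grove coordinates is induced by the transvection along $\xi_i$.

For a proper cyclic interval $[a,b]$ of stubs, put $W_{a,b}=\langle\xi_a,\dots,\xi_{b-1}\rangle$. Complementary intervals give orthogonal complements. The {\itshape open electroid variety} $\mathring X_\tau$, with its reduced structure, consists of the $X\in X_n$ such that
\begin{equation}\label{eq:rank}
\dim(X\cap W_{a,b})=\#\{\text{chords of }\tau\text{ inside }[a,b]\}\quad\text{for all }a,b.
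\end{equation}
These are the conditions defining an open positroid variety. A minimal network with matching $\tau$ and positive conductances gives a point of $\mathring X_\tau$ \cite[Section 5]{L}. Let $\mathcal O_\tau$ be the ring of regular functions on the cone over $\mathring X_\tau$ with its apex removed. For the top matching, $\mathcal O_\tau=\G_n^\circ$.

The next lemma is the electrical form of bridge removal.

\begin{lemma}\label{lem:peel}
Let $\tau$ be obtained from $\tau'$ by adding a crossing at position $i$. Then $(X,t)\mapsto u_i(t)X$ is an open embedding $\mathring X_{\tau'}\times\C^\times\to\mathring X_\tau$. The function $1/t$ extends to a regular function on $\mathring X_\tau$, and the image is the set where it does not vanish.
\end{lemma}
\begin{proof}
The map $u_i(t)$ preserves $W_{a,b}$ unless $b=i$ or $a=i+1$. For all other intervals, the conditions \eqref{eq:rank} for $\tau$ and $\tau'$ agree. They define a $u_i$-stable set $Y$. By orthogonality, the remaining conditions reduce to those for the $W_{a,i}$.

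Let $p'<p<i$ be the partners of $i+1$ and $i$ in $\tau'$, lifted to integers. For $X\in Y$, consider the image of $X\cap W_{a,i+1}$ in the plane $W_{a,i+1}/W_{a,i-1}=\langle\xi_{i-1},\xi_i\rangle$. It is zero for $a>p$, a line $\ell(X)$ for $p'<a\le p$, and the whole plane for $a\le p'$. Hence $X\in\mathring X_{\tau'}$ if $\ell(X)=\langle\xi_{i-1}\rangle$, and $X\in\mathring X_\tau$ otherwise.

The morphism $\ell:Y\to\mathbb P^1$ is $u_i$-equivariant. The map $u_i(t)$ fixes $\xi_i$ and sends $\xi_{i-1}$ to $\xi_{i-1}\pm t\xi_i$. So $t$ is a coordinate on $\mathbb P^1$, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:electroid}
Let $G'$ be an arrangement with matching $\tau$. The ring $\mathcal O_\tau$ is factorial. It is the upper algebra of a seed, over the Laurent ring spanned by its units, with one variable for each interior region $R$ of $G'$. The exchange polynomial of that variable is the numerator of $\Sigma_R$. Triangle moves are mutations.
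\end{theorem}
\begin{proof}
Complete $G'$ to a top arrangement $G$ by adding crossings with parameters $t_1,\dots,t_r$, as in \eqref{eq:add}. Remove them again, starting from the last. At each step $1/t=B_RB_{R'}/(B_EB_W)$, and $B_R,B_E,B_W$ are already units. So by Lemma \ref{lem:peel}, the step inverts $B_{R'}$ and splits off the variable $t^{\pm1}$. We obtain
\begin{equation}\label{eq:loc}
\mathcal O_\tau[t_1^{\pm1},\dots,t_r^{\pm1}]=\G_n^\circ\big[x_I^{-1}:I\text{ is interior in }G\text{ but not in }G'\big].
\end{equation}
In particular, $\mathcal O_\tau$ is factorial.

Let $\Lambda'$ be generated by $\C^\times$, $\kappa_{G'}$ and the conductances of $G'$. By \eqref{eq:kappa} and \eqref{eq:lattice}, $\Lambda(G)=\Lambda'\times\langle t_1,\dots,t_r\rangle$. The fraction field of $\mathcal O_\tau$ lies in that of $\C[\Lambda']$. The two agree after the independent variables $t_j$ are adjoined, so they are equal.

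For $I$ interior in $G'$, multiply $x_I$ by the monomial in the $t_j$ that moves it into $\Lambda'$. By \eqref{eq:loc}, the resulting functions are distinct primes of $\mathcal O_\tau$, and inverting them gives $\C[\Lambda']$. Also $\Sigma_I\in\C[\Lambda']$. Step 1 of Theorem \ref{thm:network} shows that the orders along these primes are the valuations \eqref{eq:val}. By Lemma \ref{lem:val}, the upper algebra is $\mathcal O_\tau$. The last claim follows from \eqref{eq:cube} and Lemma \ref{lem:recognize}(1).
\end{proof}

By Lemma \ref{lem:positive}, every extended cluster of $\mathcal O_\tau$ is a positivity test for the cell of $\tau$ inside $\mathring X_\tau$.

\subsection{Tests by circular minors}
For an interval $[\alpha,\beta]\subset[1,2n]$ of stubs, let $J$ be the set of nodes with both stubs in it, and $O$ the set of nodes with no stub in it. For $M\in C_\tau$,
\begin{equation}\label{eq:key}
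\dim\ker M(O,J)=\#\{\text{chords of }\tau\text{ inside }[\alpha,\beta]\}.
\end{equation}
This is \eqref{eq:rank} written in terms of potentials and currents; it goes back to \cite{CIM}.

\begin{theorem}\label{thm:test}
Let $\tau$ be the matching of an ordinary minimal network with $d$ edges. There are sets $S_1,S_2$ of signed circular minors, with $|S_1|=d$ and $|S_2|=\binom n2-d$, such that a real symmetric matrix $M$ with zero row sums lies in $C_\tau$ if and only if the minors in $S_1$ are positive and those in $S_2$ vanish.
\end{theorem}
\begin{proof}
We use induction on $n$, the case $n=1$ being empty. Keep the notation of Section \ref{sec:doob}, and put $x=(-M_{nj})_{j<n}\in\R^{n-1}$. By Lemma \ref{lem:doob}, $M\in C_\tau$ if and only if $\bar M\in C_{\bar\tau}$ and $x$ is a positive combination of $g_{v_1},\dots,g_{v_r}$. The first condition has a test by induction. It remains to express the second by $n-1$ circular minors, of which $r$ are positive and the others zero.

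For $\bar M\in C_{\bar\tau}$ and $[\alpha,\beta]\subset[1,2n-2]$, let
\[
K_{\alpha,\beta}=\ker\bar M(O,J)\subset\R^J\subset\R^{n-1}.
\]
These spaces grow with the interval, and $K_{1,\beta-1}\cap K_{\alpha,\beta}=K_{\alpha,\beta-1}$.

\textbf{Step 1.} {\itshape A minor for each chord.}
Let $b=(\alpha,\beta)$ be a chord of $\bar\tau$. By \eqref{eq:key}, $K_{\alpha,\beta-1}$ is a hyperplane in $K_{\alpha,\beta}$. Fix one $\bar M$. The vectors of minimal support span $K_{\alpha,\beta}$, so one of them lies outside this hyperplane. Let $Q\subset J$ be its support. Then $\bar M(O,Q)$ has rank $|Q|-1$. Choose a set $P\subset O$ of $|Q|-1$ independent rows. The cofactor vector $\lambda^b$ of $\bar M(P,Q)$ is a nonzero multiple of the chosen vector. The pair $(P\cup n;Q)$ is circular, and its signed minor is $\langle\lambda^b,x\rangle$ for the appropriate sign of $\lambda^b$.

The entries of $\lambda^b$, and the entries of $\bar M\lambda^b$ at nodes outside $J$, are zero or, up to sign, circular minors of $\bar M$. Their vanishing is constant on $C_{\bar\tau}$. Hence the same $P$ and $Q$ give
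\[
\lambda^b\in K_{\alpha,\beta}\setminus K_{\alpha,\beta-1}\qquad\text{for every }\bar M\in C_{\bar\tau}.
\]
The $n-1$ vectors $\lambda^b$ form a basis of $\R^{n-1}$. Indeed, $\lambda^b\notin K_{1,\beta-1}$, whereas this space contains the vectors of all chords that end before $\beta$.

\textbf{Step 2.} {\itshape The dual basis.}
Let $\Gamma_i$ be $\bar\Gamma$ together with the single edge $nv_i$. Its arrangement is obtained by cutting the tent $a_i$ at the apex and leading the two halves, after one crossing, to the stubs of node $n$. So $\Gamma_i$ is minimal, and its chords inside $[1,2n-2]$ are those of $\bar\tau$ other than $a_i$.

By Lemma \ref{lem:doob}, $\Gamma_i$ realizes $\bar M$ with $x=g_{v_i}$. Comparing \eqref{eq:key} for $\Gamma_i$ and for $\bar\Gamma$, we see that $g_{v_i}$ is orthogonal to $K_{\alpha,\beta}$ if and only if $a_i$ does not lie inside $[\alpha,\beta]$. Since $a_i$ is maximal, $\langle\lambda^b,g_{v_i}\rangle=0$ for all $b\ne a_i$. For $b=a_i$ the pairing is nonzero, because the $\lambda^b$ form a basis and $g_{v_i}\ne0$. It is positive, being a signed circular minor of a response matrix.

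\textbf{Step 3.}
Thus $x$ is a positive combination of the $g_{v_i}$ if and only if $\langle\lambda^b,x\rangle>0$ for $b=a_1,\dots,a_r$ and $\langle\lambda^b,x\rangle=0$ for the other chords. Add the first $r$ minors to the set $S_1$ of $\bar\tau$, and the others to its set $S_2$. Since $\bar\Gamma$ has $d-r$ edges, the cardinalities are as claimed.
\end{proof}

We close with the two questions that our arguments leave open.

\begin{problem}
Is $\A_7=\G_7$? Is $\mathcal O_\tau$ generated by its units and cluster variables for every $\tau$, as it is for the top matching?
\end{problem}

\end{document}
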